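\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The fractional De Giorgi isoperimetric inequality]{A short proof of the fractional De Giorgi isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the isoperimetric type inequality of Cozzi and Sanz-Perela for the level sets of functions in~$W^{s,p}$ with~$sp \ge 1$, including its logarithmic form for~$sp = 1$. The argument consists in cutting into equal parts the segments that join a sublevel set to a superlevel set. It is the same in every dimension and it produces explicit constants.
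\end{abstract}

\maketitle

\section{Introduction}

\noindent
By the relative isoperimetric inequality, a ball cannot be split into two parts of substantial volume by a surface of small area. De Giorgi~\cite{DG57} found a counterpart of this principle for functions, in which the separating surface is replaced by the region between two level sets. In one of its common formulations, it says that if~$B_1$ is the open unit ball of~$\R^n$, with~$n \ge 2$, and~$u \in W^{1,p}(B_1)$ for some~$p > 1$, then
\begin{equation} \label{Eq:Local}
\Big[ |B_1 \cap \{ u \le h \}| \, |B_1 \cap \{ u \ge k \}| \Big]^{\frac{n-1}{n}} \le \frac{C_{n,p}}{k-h} \, \| \nabla u \|_{L^p(B_1)} \, |B_1 \cap \{ h < u < k \}|^{\frac{p-1}{p}}
\end{equation}
for all levels~$h < k$. This inequality is a key step in his proof of H\"older regularity for elliptic equations with measurable coefficients.

\medskip

De Giorgi's method was later carried over to nonlocal equations, for instance in~\cite{CCV11, C17}. There the role of~\eqref{Eq:Local} is mostly taken by an additional term in the Caccioppoli inequality; see also~\cite{APT22}. An analogue of~\eqref{Eq:Local} in the fractional space~$W^{s,p}$ was obtained by Cozzi~\cite{C17} for~$s$ close to~$1$. None can hold for~$sp < 1$, since~$W^{s,p}(B_1)$ then contains the characteristic function of a half-ball. The question of what happens in the full range~$sp \ge 1$ was raised in~\cite{C19} and recently settled by Cozzi and Sanz-Perela~\cite{CSP26}, who deduced from their inequality that the functions in weak fractional De Giorgi classes are H\"older continuous.

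In this note, we prove their inequality by an elementary argument that relies on no previous result on the subject.

\subsection{The fractional inequality}

We write~$B_r$ for the open ball of radius~$r$ centered at the origin of~$\R^n$ and~$|\cdot|$ for the Lebesgue measure. For~$s \in (0,1)$ and~$p > 1$, the space~$W^{s,p}(B_1)$ consists of the functions~$u \in L^p(B_1)$ for which
\[
[u]_{W^{s,p}(B_1)}^p \coloneqq \int_{B_1} \int_{B_1} \frac{|u(x) - u(y)|^p}{|x-y|^{n+sp}} \, dx dy
\]
is finite. Following~\cite{CSP26}, for~$\alpha \ge 1$ we let~$\Psi_\alpha$ be the continuous function on~$[0,1]$ given by~$\Psi_\alpha(0) \coloneqq 0$ and, for~$t \in (0,1]$, by
\[
\Psi_\alpha(t) \coloneqq
\begin{dcases}
t^{\alpha - 1} & \quad \mbox{if } \alpha > 1, \\
\frac{1}{\log(e/t)} & \quad \mbox{if } \alpha = 1.
\end{dcases}
\]
The result that we prove is the following.

\begin{theorem}[Cozzi and Sanz-Perela] \label{Th:Main}
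Let~$n \ge 1$ be an integer and let~$s \in (0,1)$ and~$p \in (1,+\infty)$ satisfy~$sp \ge 1$. Set~$\beta \coloneqq s$ if~$sp > 1$ and~$\beta \coloneqq 2s$ if~$sp = 1$. There is a constant~$C \ge 1$, depending only on~$n$,~$s$, and~$p$, such that all~$u \in W^{s,p}(B_1)$ and all real numbers~$h < k$ satisfy
\begin{equation} \label{Eq:Main}
\Big[ |B_1 \cap \{ u \le h \}| \, |B_1 \cap \{ u \ge k \}| \Big]^{\beta} \le \frac{C}{k-h} \, [u]_{W^{s,p}(B_1)} \, \Psi_{sp} \! \left( \frac{|B_1 \cap \{ h < u < k \}|}{|B_1|} \right)^{\! \frac{1}{p}}.
\end{equation}
\end{theorem}

This is~\cite[Theorem~1.1]{CSP26}, which is stated there for some~$\beta > 0$ depending on~$n$,~$s$, and~$p$. The explicit values of~$\beta$ are a by-product of the proof, and we do not claim that they are optimal.

We start from the same observation as~\cite{CSP26}. Let
\begin{equation} \label{Eq:Sets}
A \coloneqq B_1 \cap \{ u \le h \}, \qquad B \coloneqq B_1 \cap \{ u \ge k \}, \qquad E \coloneqq B_1 \setminus (A \cup B).
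\end{equation}
Since~$|u(x) - u(y)| \ge k-h$ for~$(x,y) \in A \times B$, we have
\begin{equation} \label{Eq:Interaction}
I \coloneqq \int_A \int_B \frac{dx dy}{|x-y|^{n+sp}} \le \frac{[u]_{W^{s,p}(B_1)}^p}{(k-h)^p}.
\end{equation}
To bound~$I$ from below, we need many pairs in~$A \times B$ to be close to each other. Cut a segment going from~$A$ to~$B$ into~$N$ equal parts. Either one of the division points falls in~$E$, or one of the parts goes itself from~$A$ to~$B$. Integrating this alternative over all segments gives the next estimate.

\begin{lemma} \label{Lemma:Pairs}
Let~$A, B \subset B_1$ be disjoint measurable sets and~$E \coloneqq B_1 \setminus (A \cup B)$. For~$r > 0$, let~$\mu(r)$ be the~$2n$-dimensional measure of the set~$\{ (x,y) \in A \times B : |x-y| < r \}$. Then, for every integer~$N \ge 1$,
\begin{equation} \label{Eq:Pairs}
|A| |B| \le N^{n+1} \mu(2/N) + (N-1) |B_2| |E|.
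\end{equation}
\end{lemma}

The lemma is proved in Section~\ref{Sec:Lemma}. In Section~\ref{Sec:Theorem} we obtain Theorem~\ref{Th:Main} by using it for one value of~$N$ when~$sp > 1$, and by summing over~$N$ when~$sp = 1$.

\subsection{Relation to earlier arguments}

Lower bounds for~$I$ in terms of~$|E|$ were established by Savin and Valdinoci~\cite[Proposition~4.3]{SV14}, and the proof in~\cite{CSP26} is a quantitative version of theirs. It transfers the problem to a cube, sorts the cells of a grid according to the densities of~$A$,~$B$, and~$E$, and, after a case analysis, counts suitable columns of cells by means of a projection inequality. Large interfaces are treated separately, and null ones through a theorem of Brezis~\cite{B02}. Bounds for the same interaction in a cube have also been given by Garroni and Palladino~\cite[Lemmas~3.3 and~3.5]{GP26}, who build on work of Garroni and M\"uller~\cite{GM06} and use an approximation of the kernel by a dyadic sum of regular ones.

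Two ideas of~\cite{SV14} remain in our proof: a chain that leads from~$A$ to~$B$ and avoids~$E$ must switch sides at some step, and the logarithm comes from adding up the contributions of different scales. Here, however, the chains are made of points instead of cells, and we integrate over all of them instead of selecting some. This removes the grid, the projections, the change of domain, and the distinctions based on the dimension and on the sizes of the sets.

The comparison of a long increment with short ones by subdivision is also classical. It expresses the subadditivity of the~$L^1$ modulus of continuity, and it has been applied to nonlocal energies by Bourgain, Brezis, and Mironescu~\cite{BBM01}, by Ponce~\cite{P04}, and, on convex sets, by Van Schaftingen~\cite[Proposition~5.1]{VS20}. For elementary proofs of the theorem of Brezis, which covers the case~$|E| = 0$, see~\cite{DMS08}. The point of this note is that subdivision can be applied directly to the pair~$(A,B)$, at the price of an error~$|E|$ for each division point, and that this suffices for Theorem~\ref{Th:Main}.

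\section{Proof of Lemma~\ref{Lemma:Pairs}} \label{Sec:Lemma}

\noindent
For~$z \in \R^n$, set~$D_z \coloneqq \{ x \in A : x + z \in B \}$. By the substitution~$y = x+z$ and Tonelli's theorem,
\[
\mu(r) = \int_{B_r} |D_z| \, dz.
\]
Moreover,~$\mu(2) = |A||B|$, since any two points of~$B_1$ are at distance less than~$2$.

Let~$x \in D_z$. By convexity, the points~$x_j \coloneqq x + jz/N$, with~$j = 0, \ldots, N$, all lie in~$B_1$. We have~$x_0 \in A$ and~$x_N \in B$. If none of~$x_1, \ldots, x_{N-1}$ is in~$E$, then there is an index~$j \in \{ 0, \ldots, N-1 \}$ with~$x_j \in A$ and~$x_{j+1} \in B$, that is, with~$x_j \in D_{z/N}$. Therefore,
\[
D_z \subset \bigcup_{j=0}^{N-1} \left( D_{z/N} - \frac{jz}{N} \right) \cup \bigcup_{j=1}^{N-1} \left( E - \frac{jz}{N} \right),
\]
and so
\[
|D_z| \le N |D_{z/N}| + (N-1) |E|.
\]
As~$\int_{B_2} |D_{z/N}| \, dz = N^n \mu(2/N)$, integrating over~$z \in B_2$ gives~\eqref{Eq:Pairs}. \qed

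\section{Proof of Theorem~\ref{Th:Main}} \label{Sec:Theorem}

\noindent
Let~$A$,~$B$,~$E$, and~$I$ be as in~\eqref{Eq:Sets} and~\eqref{Eq:Interaction}, and write~$\alpha \coloneqq sp$. We may suppose that~$|A||B| > 0$. Fix any~$\varepsilon \in (0,1]$ with~$|E| \le \varepsilon |B_1|$ and set
\[
\theta \coloneqq \frac{|A||B|}{2 |B_1| |B_2|} \in (0,1), \qquad M \coloneqq \left\lceil \frac{\theta}{\varepsilon} \right\rceil.
\]
For~$N \le M$ we have~$N - 1 < \theta/\varepsilon$, so that the last term in~\eqref{Eq:Pairs} is at most~$|A||B|/2$. Hence,
\begin{equation} \label{Eq:Many}
N^{n+1} \mu(2/N) \ge \frac{|A||B|}{2} = 2^n |B_1|^2 \, \theta \quad \mbox{for } N = 1, \ldots, M.
\end{equation}
We claim that
\begin{equation} \label{Eq:Claim}
I \ge \frac{|B_1|^2}{\Psi_\alpha(\varepsilon)} \left( \frac{\theta}{2} \right)^{\! \beta p}.
\end{equation}

\smallskip

\noindent
$\bullet$ \textbf{Case~$\alpha > 1$.}
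Here~$\beta p = \alpha$. We keep in~$I$ only the pairs with~$|x-y| < 2/M$. By~\eqref{Eq:Many} and the inequality~$M \ge \theta/\varepsilon$,
\[
I \ge \left( \frac{M}{2} \right)^{\! n+\alpha} \mu(2/M) \ge \frac{|B_1|^2 \, \theta}{2^\alpha} \, M^{\alpha-1} \ge \frac{|B_1|^2}{\varepsilon^{\alpha-1}} \left( \frac{\theta}{2} \right)^{\! \alpha}.
\]

\smallskip

\noindent
$\bullet$ \textbf{Case~$\alpha = 1$.}
Here~$\beta p = 2$. For~$t > 0$ we have~$t^{n+1} \ge \sum_{1 \le N < t} N^n$, since the sum has fewer than~$t$ terms, each smaller than~$t^n$. Taking~$t = 2/|x-y|$, integrating over~$A \times B$, and using~\eqref{Eq:Many}, we get
\[
I \ge \frac{1}{2^{n+1}} \sum_{N=1}^{\infty} N^n \mu(2/N) \ge \frac{|B_1|^2 \, \theta}{2} \sum_{N=1}^{M} \frac{1}{N}.
\]
The claim then follows from
\[
\sum_{N=1}^{M} \frac{1}{N} \ge \log(1+M) \ge \log \left( 1 + \frac{\theta}{\varepsilon} \right) \ge \theta \log \left( 1 + \frac{1}{\varepsilon} \right) \ge \frac{\theta}{2} \log \frac{e}{\varepsilon},
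\]
where the last two steps use the concavity of the logarithm and the bound~$(1 + 1/\varepsilon)^2 \ge 4/\varepsilon$.

\medskip

Since~$\theta/2 = |A||B| / (2^{n+2} |B_1|^2)$, estimates~\eqref{Eq:Interaction} and~\eqref{Eq:Claim} give
\[
\big[ |A||B| \big]^\beta \le \frac{C}{k-h} \, [u]_{W^{s,p}(B_1)} \Psi_{sp}(\varepsilon)^{\frac{1}{p}}, \quad \mbox{with } C \coloneqq \max \Big\{ 1, \, 2^{(n+2)\beta} |B_1|^{2\beta - \frac{2}{p}} \Big\}.
\]
To obtain~\eqref{Eq:Main}, we take~$\varepsilon = |E|/|B_1|$, or let~$\varepsilon \downarrow 0$ if~$|E| = 0$. \qed

\begin{remark}
The shape of the domain played no role beyond its convexity. If~$\Omega$ is a bounded convex open set of diameter~$d$, the same proof applies with~$\Omega$,~$B_d$,~$\mu(d/N)$, and~$t = d/|x-y|$ in place of~$B_1$,~$B_2$,~$\mu(2/N)$, and~$t = 2/|x-y|$. Thus, Theorem~\ref{Th:Main} holds in~$\Omega$, with the same~$\beta$ and with~$C$ depending also on~$|\Omega|$ and~$d$. For~$\Omega = (0,1)^n$, the corresponding version of~\eqref{Eq:Claim} gives the interaction estimate of~\cite[Lemma~1.3]{CSP26}, with no smallness assumption on~$|E|$.
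\end{remark}

\end{document}
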